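\documentclass[11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ord}{^{\mathrm{ord}}}
\newcommand{\grp}{^{\mathrm{grp}}}
\newcommand{\Sat}{\mathrm{Sat}}
\newcommand{\Pow}{\mathcal{P}}

\title{First-order separation over countable ordinals\\ in one induction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Colcombet, van Gool and Morvan proved that one can decide whether two regular languages of countable ordinal words are separated by a first-order sentence. We give a simpler proof of their theorem, including the construction of separators and of witnesses of inseparability. The hard direction becomes a single induction, with two cases, on the left ideals of a finite ordered ordinal monoid. It treats words of all lengths at once, and it uses neither Green's relations, nor Cantor normal forms, nor the earlier theorems on finite words and $\omega$-words. Their results on pointlike sets and covering follow as well.

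\smallskip\noindent
\emph{Keywords:} separation, first-order logic, ordinal words, ordinal monoids, pointlike sets.
\end{abstract}

\section{Introduction}

We give a short proof of the following theorem of Colcombet, van Gool and Morvan~\cite{CGM}.

\begin{theorem}\label{thm:main}
Given regular languages $K$ and $L$ of countable ordinal words, one can decide whether some first-order sentence is true in every word of $K$ and false in every word of $L$. Moreover,
\begin{itemize}
\item when the answer is `yes', one can compute such a sentence, called an \emph{FO-separator};
\item when the answer is `no', one can compute a \emph{witness function}: a program that turns each first-order sentence $\varphi$ into a pair $(u,v)\in K\times L$ such that $\varphi$ has the same truth value in $u$ and in $v$.
\end{itemize}
\end{theorem}

We keep the algorithm of~\cite{CGM}. Its negative answers are easy to justify. To justify a positive answer, one must bound the product of a finite ordered ordinal monoid from above by a first-order definable map. The proof in~\cite{CGM}, the only earlier one known to us, does this in four stages: finite words, $\omega$-words, ordinal words over one letter, and arbitrary ordinal words. Three of these stages are inductions, driven by two different trichotomies. The second trichotomy and the one-letter stage rest on Green's relations in ordinal monoids, and the latter also uses Cantor normal forms.

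We replace the four stages by one induction. It concerns words whose letters lie in a left ideal $T$, and whose letters \emph{at successor positions} lie in a set $A\subseteq T$. If some $a\in A$ satisfies $Ta\neq T$, we cut the word at successor positions labelled $a$. Otherwise all letters of $A$ permute $T$, so $T$ can shrink only at a limit position, and we cut at the limit positions where it does. In both cases the pieces are bounded by elements of a smaller left ideal, and the same lemma puts them back together.

\paragraph{Related work}
Over finite words, the first-order definable languages are those recognised by finite aperiodic monoids~\cite{Sch,MP}. Separation is decidable by Henckell's computation of the aperiodic pointlike sets~\cite{Hen}, as Almeida observed~\cite{Alm}. Henckell's proof was simplified in~\cite{HRS}, by Place and Zeitoun~\cite{PZ}, and by van Gool and Steinberg~\cite{GS}. For infinite words, definability was characterised by Perrin in length $\omega$~\cite{Per} and by Bedon over countable ordinals~\cite{Bed01}. Separation was solved for $\omega$-words in~\cite{PZ}, and then over countable ordinals in~\cite{CGM}.

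Several of our ingredients come from this literature. The algorithm, the argument for negative answers, the notion of approximant, the idea of composing approximants along a definable factorisation, and the consequences in Section~\ref{sec:related} are from~\cite{CGM}. Removing a letter that fails to act as a permutation is the inductive step of Wilke~\cite{Wil}, which goes back to the Krohn--Rhodes theorem and was adapted to separation in~\cite{PZ}; see also~\cite{DG}. Lemma~\ref{lem:perm}(a) is a form of Henckell's way of bounding a group through its cyclic subgroups, see~\cite[Section~4]{GS}. Our contribution is the induction hypothesis that treats successor and limit positions differently, together with the cut at limit positions that makes it go through.

\paragraph{Structure of the document}
Section~\ref{sec:prelim} fixes the terminology and Section~\ref{sec:algo} recalls the algorithm. Its two answers are justified in Sections~\ref{sec:no} and~\ref{sec:yes}; the new argument is in the latter. Section~\ref{sec:related} derives the results on pointlike sets and covering, and Section~\ref{sec:conclusion} gives closing remarks.

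\section{Preliminaries}\label{sec:prelim}

\subsection{Ordinal words}

A \emph{word} over a finite set $\Sigma$ is a map from a countable ordinal, its \emph{length}, to $\Sigma$. We write $\Sigma\ord$ for the set of words and $\varepsilon$ for the empty word. Words can be concatenated along any countable ordinal, and $u^\omega$ stands for $uuu\cdots$.

Each position other than $0$ is a \emph{successor} or a \emph{limit}. A \emph{factor} is the restriction of a word to an interval, possibly empty. Apart from its first position, a factor has the same successor and limit positions as the whole word. By countability, a non-empty word with no last letter is a concatenation $w_0w_1\cdots$ of $\omega$ shorter words, each of which has a last letter.

\subsection{Ordinal monoids}

A finite \emph{ordinal monoid} is a finite set $M$ with a map $\pi\colon M\ord\to M$ that sends each one-letter word to its letter and satisfies
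\[
\pi\Bigl(\prod_{i<\alpha}u_i\Bigr)=\pi\bigl((\pi(u_i))_{i<\alpha}\bigr)
\]
for every countable ordinal $\alpha$ and all $u_i\in M\ord$. We call $\pi(u)$ the \emph{value} of $u$. The values of $\varepsilon$, of the two-letter word $xy$ and of the $\omega$-word $xxx\cdots$ are written $1$, $xy$ and $x^\omega$. Regrouping letters shows that $M$ is a monoid in which
\[
(x^n)^\omega=x^\omega=xx^\omega\quad(n\geq1),\qquad (xy)^\omega=x(yx)^\omega .
\]
We say that $M$ is \emph{ordered} if it carries a partial order such that increasing the letters of a word can only increase its value. A \emph{left ideal} is a set $T\subseteq M$, possibly empty, with $MT\subseteq T$. The next lemma is classical, see~\cite{PP,BC}.

\begin{lemma}\label{lem:ramsey}
Let $X\subseteq M$. The values of the $\omega$-words over $X$ are the elements $pq^\omega$ with $p,q$ in the subsemigroup generated by $X$. If $X$ contains $1$ and is closed under product and $\omega$-power, then it is closed under $\pi$.
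\end{lemma}

\begin{proof}
Each such $pq^\omega$ is the value of an ultimately periodic word over $X$. Conversely, given $x_0x_1\cdots$, colour each pair $i<j$ by $x_i\cdots x_{j-1}$. By Ramsey's theorem there are $0<i_0<i_1<\cdots$ whose pairs all have one colour $q$, so the value is $x_0\cdots x_{i_0-1}q^\omega$. The second assertion follows by induction on the length of a word: remove its last letter if it has one, and otherwise split it into $\omega$ shorter words.
\end{proof}

The same induction shows that $1$, the product and the $\omega$-power determine $\pi$, so $M$ is specified by finite tables. The power set $\Pow(M)$ is an ordinal monoid, ordered by inclusion, for
\[
\pi\bigl((X_i)_{i<\alpha}\bigr)=\bigl\{\pi\bigl((x_i)_{i<\alpha}\bigr) : x_i\in X_i\text{ for all }i<\alpha\bigr\}.
\]
By Lemma~\ref{lem:ramsey}, its tables are computable from those of $M$.

For a map $h\colon\Sigma\to M$ and $u\in\Sigma\ord$, let $h(u)$ be the value of the word obtained by applying $h$ to each letter of $u$. A language is \emph{regular} if it equals $h^{-1}(F)$ for some such $h$ and some $F\subseteq M$. Languages are given to the algorithm in this form. Automata and monadic second-order sentences over countable ordinals can be effectively converted to it~\cite{Buc,BC,Bed98}.

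\subsection{First-order logic}

First-order (FO) formulas quantify over positions and use the atoms $x<y$ and $a(x)$, for $a\in\Sigma$. A map $f$ from $\Sigma\ord$ to a finite set is \emph{FO-definable} if each $f^{-1}(s)$ is defined by a sentence. If a formula $\chi(y,\bar x)$ selects an interval of positions $y$, then the property ``$f$ sends the selected factor to $s$'' is expressed by a formula in $\bar x$: restrict the quantifiers of the sentence for $f^{-1}(s)$ to $\chi$. We call this \emph{relativisation}.

Write $u\equiv_k v$ if $u$ and $v$ satisfy the same sentences of quantifier depth at most $k$. We use two standard consequences of Ehrenfeucht--Fra\"iss\'e games~\cite[Chapter~6]{Ros}:
\begin{enumerate}
\item[(E1)] if $\alpha\leq\omega$ and $u_i\equiv_k v_i$ for all $i<\alpha$, then $\prod_{i<\alpha}u_i\equiv_k\prod_{i<\alpha}v_i$;
\item[(E2)] $u^m\equiv_k u^n$ for every word $u$ and all integers $m,n\geq 2^k$.
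\end{enumerate}

\section{The algorithm}\label{sec:algo}

\subsection{The saturation construction}

Fix a finite ordinal monoid $M$ and a map $h\colon\Sigma\to M$. For $X\subseteq M$, let $X\grp$ be the set of elements that belong to $X^n$ for infinitely many $n$. The sequence $(X^n)_n$ is ultimately periodic, so $X\grp$ is computable and contains $X^n$ for all large $n$.

\begin{definition}[\cite{CGM}]
The \emph{saturation} $\Sat$ is the least subset of $\Pow(M)$ that contains $\{1\}$ and the sets $\{h(a)\}$ for $a\in\Sigma$, and is closed under product, $\omega$-power and $X\mapsto X\grp$.
\end{definition}

It is computed by applying the three operations until nothing new appears. Its members are non-empty. By Lemma~\ref{lem:ramsey}, it is an ordinal monoid, which we order by inclusion.

\subsection{The algorithm}

On input $K$ and $L$, proceed as follows.
\begin{enumerate}
\item Using a direct product, find $h\colon\Sigma\to M$ and $F_K,F_L\subseteq M$ with $K=h^{-1}(F_K)$ and $L=h^{-1}(F_L)$.
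\item Compute $\Sat$.
\item Answer `no' if a member of $\Sat$ meets both $F_K$ and $F_L$, and `yes' if none does.
\end{enumerate}
Theorem~\ref{thm:main} follows from Proposition~\ref{prop:no} and Corollary~\ref{cor:yes} below.

\section{When the algorithm says `no'}\label{sec:no}

This direction is proved as in~\cite{CGM}. Words are output as finite terms built from $\varepsilon$ and the letters by concatenation and $\omega$-power.

\begin{lemma}\label{lem:witness}
Given $k$ and $X\in\Sat$, one can compute pairwise $\equiv_k$-equivalent words $(u_x)_{x\in X}$ with $h(u_x)=x$.
\end{lemma}

\begin{proof}
We follow the construction of $\Sat$. For $\{1\}$ and $\{h(a)\}$, take $\varepsilon$ and $a$. Suppose that $(u_x)_{x\in X}$ and $(v_y)_{y\in Y}$ have been computed, and let $u$ and $v$ be members of these two families.
\begin{itemize}
\item Write each element of $XY$ as $xy$, and take $u_xv_y$. By (E1), this word is equivalent to $uv$.
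\item Write each element of $X^\omega$ as $x_1\cdots x_m(x_{m+1}\cdots x_n)^\omega$ with $m<n$ and $x_i\in X$, using Lemma~\ref{lem:ramsey}. Take $u_{x_1}\cdots u_{x_m}(u_{x_{m+1}}\cdots u_{x_n})^\omega$. By (E1), this word is equivalent to $u^\omega$.
\item Write each element of $X\grp$ as $x_1\cdots x_n$ with $n\geq2^k$ and $x_i\in X$, and take $u_{x_1}\cdots u_{x_n}$. By (E1) and (E2), this word is equivalent to $u^{2^k}$.
\end{itemize}
The required expressions exist, so they can be found by enumeration.
\end{proof}

\begin{proposition}\label{prop:no}
If the algorithm answers `no', then one can compute a witness function, and no FO-separator exists.
\end{proposition}

\begin{proof}
Pick $X\in\Sat$ containing some $x\in F_K$ and some $y\in F_L$. Given a sentence of quantifier depth $k$, return the words $u_x\in K$ and $u_y\in L$ of Lemma~\ref{lem:witness}.
\end{proof}

\section{When the algorithm says `yes'}\label{sec:yes}

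We first reduce the task to Lemma~\ref{lem:key}. We then prove two auxiliary lemmas and carry out the induction.

\subsection{Bounded powers and FO-approximants}

A finite ordered ordinal monoid $S$ has \emph{bounded powers} if every $s\in S$ comes with an element $\hat s\in S$ such that $s^n\leq\hat s$ for all large integers $n$. An \emph{FO-approximant} on a set $W\subseteq S\ord$ is an FO-definable map $\rho\colon S\ord\to S$ such that
\[
\pi(u)\leq\rho(u)\qquad\text{for all }u\in W.
\]

\begin{lemma}\label{lem:key}
If $S$ has bounded powers, then one can compute an FO-approximant on $S\ord$.
\end{lemma}

\begin{corollary}\label{cor:yes}
One can compute an FO-definable map $\theta\colon\Sigma\ord\to\Sat$ with $h(u)\in\theta(u)$ for all $u$. If the algorithm answers `yes', one can compute an FO-separator.
\end{corollary}

\begin{proof}
The ordinal monoid $\Sat$ has bounded powers, with $\hat X=X\grp$. Let $\rho$ be given by Lemma~\ref{lem:key}. Let $\tilde u$ be the word obtained from $u$ by replacing each letter $a$ with $\{h(a)\}$, and put $\theta(u)=\rho(\tilde u)$. This map is FO-definable, and $\{h(u)\}=\pi(\tilde u)\subseteq\theta(u)$.

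Consider the sentence stating that $\theta(u)$ meets $F_K$. It is true for $u\in K$. For $u\in L$, the set $\theta(u)\in\Sat$ meets $F_L$, so it misses $F_K$ if the answer was `yes'.
\end{proof}

For the rest of this section, fix $S$ with bounded powers, and an integer $N\geq1$ such that $s^N$ is idempotent for all $s\in S$. Then $s^n=s^{n+N}$ for $n\geq N$, and therefore
\begin{equation}\label{eq:hat}
s^n\leq\hat s\qquad\text{for all integers }n\geq N.
\end{equation}
All the constructions below are effective in the tables of $S$, its order and the map $s\mapsto\hat s$.

\subsection{Cutting words and permuting left ideals}

Suppose that a formula with one free variable declares each position of each word to be \emph{good} or \emph{bad}. Call a factor good, or bad, if all its positions are. The empty factor is both.

\begin{lemma}[Cutting]\label{lem:cut}
Let $W\subseteq S\ord$, let $U$ be a left ideal, and let $\tau,\tau'\colon S\ord\to S$ be FO-definable. Assume that in every word of $W$:
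\begin{enumerate}
\item[(i)] each bad factor has length at most $\omega$, and all its letters are equal;
\item[(ii)] $\pi(v)\leq\tau(v)$ for each good factor $v$;
\item[(iii)] $\pi(vc)\leq\tau'(vc)\in U$ for each factor $vc$ in which $v$ is good and non-empty and $c$ is a letter at a bad position.
\end{enumerate}
If there is an FO-approximant $\rho_U$ on $U\ord$, then there is one on $W$.
\end{lemma}

\begin{proof}
Put $\sigma(b)=\pi(b)$ for the finitely many words $b$ of length less than $N$. For a longer word $b$ with first letter $s$, put $\sigma(b)=\hat s$ if $b$ has a last letter, and $\sigma(b)=s^\omega$ otherwise. The map $\sigma$ is FO-definable. By (i) and~\eqref{eq:hat}, $\pi(b)\leq\sigma(b)$ for every bad factor $b$ of a word of $W$.

Call a position $x$ a \emph{cut} if it is bad and, for some $y<x$, all positions of $[y,x)$ are good. Since positions are well ordered, splitting any word $u$ after each cut gives a factorisation $u=(\prod_{i<\alpha}u_i)\,u_\alpha$. For $i<\alpha$ the only cut in $u_i$ is its last position, and $u_\alpha$ contains no cut.

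The least bad position above a good position is always a cut. Hence, in an interval without cuts, all bad positions precede all good ones. Also, the good interval $[y,x)$ before a cut $x$ contains no cut, so it lies in the same factor $u_i$ as $x$. It follows that
\[
u_i=b_iv_ic_i\quad(i<\alpha),\qquad u_\alpha=b_\alpha v_\alpha,
\]
where each $b$ is bad, each $v$ is good, $c_i$ is the letter at a cut, and $v_i\neq\varepsilon$ for $i<\alpha$. Define
\[
s_i=\sigma(b_i)\,\tau'(v_ic_i),\qquad
\rho(u)=\rho_U\bigl((s_i)_{i<\alpha}\bigr)\,\sigma(b_\alpha)\,\tau(v_\alpha).
\]
Let $u\in W$. Then $\pi(u_i)\leq s_i$ by (iii), and $s_i\in U$ because $U$ is a left ideal. Together with (ii), this gives
\[
\pi(u)\leq\pi\bigl((s_i)_{i<\alpha}\bigr)\,\sigma(b_\alpha)\,\tau(v_\alpha)\leq\rho(u).
\]

It remains to see that $\rho$ is FO-definable. Being a cut is a first-order property. The intervals of $b_i$ and $v_ic_i$ are definable from the $i$-th cut, and those of $b_\alpha$ and $v_\alpha$ are definable without parameters. By relativisation, $\sigma(b_\alpha)$ and $\tau(v_\alpha)$ are FO-definable functions of $u$, and for each $s\in S$ there is a formula $\chi_s(x)$ that holds at the $i$-th cut exactly when $s_i=s$. In the sentences defining $\rho_U$, restrict the quantifiers to cuts and replace each atom $s(x)$ by $\chi_s(x)$. The resulting sentences define $u\mapsto\rho_U((s_i)_{i<\alpha})$.
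\end{proof}

The second lemma describes the elements that permute a left ideal.

\begin{lemma}\label{lem:perm}
Let $T$ be a left ideal, and suppose that the subsemigroup $G=\{p\in T: Tp=T\}$ is non-empty. There are $g,z\in S$ such that, for all $t\in T$:
\begin{enumerate}
\item[(a)] $t\leq tg$, and $tp\leq tg$ for every $p\in G$;
\item[(b)] $t\,\pi(w)=tz$ for every $\omega$-word $w$ over $G$.
\end{enumerate}
\end{lemma}

\begin{proof}
Right multiplication by $p\in G$ permutes the finite set $T$. An idempotent permutation is the identity, so $tp^N=t$ for all $t\in T$.

(a) List $G$ as $p_1,\dots,p_r$ and put $g=\hat p_1\cdots\hat p_r$. By~\eqref{eq:hat}, $t=tp_1^N\cdots p_r^N\leq tg$. Raising the $i$-th exponent to $N+1$ gives $tp_i\leq tg$.

(b) Fix an idempotent $e\in G$ and put $z=e^\omega$. Let $p\in G$ and $f=p^N$. Both $e$ and $f$ lie in $T$ and act on it as the identity, so $fe=f$ and $ef=e$. Therefore
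\[
tp^\omega=t(fe)^\omega=tf(ef)^\omega=tz\qquad\text{for all }t\in T,\ p\in G.
\]
By Lemma~\ref{lem:ramsey}, $\pi(w)=pq^\omega$ for some $p,q\in G$. Since $tp\in T$, three uses of the last equation give $(tp)q^\omega=(tp)z=(tp)p^\omega=tp^\omega=tz$.
\end{proof}

\subsection{Construction of FO-approximants}

For a left ideal $T$ and a set $A\subseteq T$, define
\[
W(T,A)=\{u\in T\ord : \text{every successor position of $u$ is labelled in $A$}\}.
\]
Note that $W(T,T)=T\ord$.

\begin{proof}[Proof of Lemma~\ref{lem:key}]
We construct an FO-approximant on every $W(T,A)$, by induction on $(|T|,|A|)$ in the lexicographic order. The lemma is the case $T=A=S$.

If $A=\varnothing$, the words of $W(T,A)$ have at most one letter, and we use $\pi$ itself on them. Otherwise, in each of the two cases below, we check the hypotheses of Lemma~\ref{lem:cut} for $W=W(T,A)$ and some left ideal $U\subsetneq T$. This suffices, since the induction hypothesis provides an FO-approximant on $U\ord=W(U,U)$.

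\medskip\noindent
\emph{First case: $Ta\neq T$ for some $a\in A$.}
Put $U=Ta$, a left ideal strictly contained in $T$. Declare bad the successor positions labelled $a$.

An interval of successor positions has length at most $\omega$, so (i) holds. Good factors belong to $W(T,A\setminus\{a\})$, so the induction hypothesis gives a map $\tau$ satisfying (ii). In (iii), the letter $c=a$ is at a successor position, so $v$ has a last letter. Write $v=v't$ with $t\in T$. Then
\[
\pi(vc)\leq\tau(v')\,ta\in Ta,
\]
and we take this bound as $\tau'(vc)$. It is FO-definable by relativisation.

\medskip\noindent
\emph{Second case: $Ta=T$ for all $a\in A$.}
Let $G\supseteq A$, $g$ and $z$ be as in Lemma~\ref{lem:perm}, and put
\[
C=\{c\in T: Tzc\neq T\},\qquad U=\bigcup_{c\in C}Tzc .
\]
Then $U$ is a left ideal contained in $T$. It contains no $p\in G$, because $p\in Tzc$ implies $T=Tp\subseteq Tzc\subseteq T$. Hence $U\subsetneq T$. Declare bad the limit positions labelled in $C$. An interval of limit positions has at most one element, so (i) holds.

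\smallskip\noindent
\emph{Claim.} In a word of $W(T,A)$, let $w$ be a non-empty good factor that starts at a successor position. If $w$ has a last letter, then $\pi(w)\in G$. If not, then $t\,\pi(w)=tz$ for all $t\in T$.

\smallskip
We prove the claim by induction on the length of $w$.
\begin{itemize}
\item If $w$ has no last letter, split it into $\omega$ shorter factors that have one. Each starts at a successor position, so its value is in $G$. Apply Lemma~\ref{lem:perm}(b).
\item If $w=w'c$ with the letter $c$ at a successor position, then $c\in A\subseteq G$, and $w'$ is empty or has a last letter. So $\pi(w)=\pi(w')c\in G$.
\item If $w=w'c$ with the letter $c$ at a limit position, then $w'$ is non-empty and has no last letter. This position is good, so $T\pi(w)=Tzc=T$. As $\pi(w)\in Sc\subseteq T$, we get $\pi(w)\in G$.
\end{itemize}

Now write a non-empty good factor as $v=tw$, where $t\in T$ is its first letter. Then $w$ is empty or satisfies the hypothesis of the claim. By the claim and Lemma~\ref{lem:perm}(a),
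\[
\pi(v)\leq tg\ \text{ if $v$ has a last letter},\qquad \pi(v)=tz\ \text{ otherwise}.
\]
These bounds, with $\tau(\varepsilon)=1$, give an FO-definable map $\tau$ satisfying (ii). In (iii), the letter $c\in C$ is at a limit position, so $v$ has no last letter and $\pi(vc)=tzc\in U$. We take this as $\tau'(vc)$. It depends only on the first and last letters of $vc$, so it is FO-definable.
\end{proof}

\begin{remark}
The choice of left ideals matters. The finite-word induction of~\cite[Section~5.2]{CGM} uses blocks made of a run of a letter $a$ followed by a run of other letters, whose values lie in a right ideal. Over ordinals such blocks need not cover the word: in $((ab)^\omega b)^\omega$, no limit position belongs to one. (Section~5.3 of that paper refers back to the finite case for this step and does not discuss these positions.) Splitting \emph{after} chosen positions always covers the word, up to one final factor. A left ideal need not be closed under $\omega$-power, but this does no harm, since our approximants take their values in all of $S$.
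\end{remark}

\section{Related problems}\label{sec:related}

The two further results of~\cite{CGM} follow from Lemma~\ref{lem:witness} and the map $\theta$ of Corollary~\ref{cor:yes}. A set $X\subseteq M$ is \emph{FO-pointlike} for $h$ if, for every $k$, it is contained in the image under $h$ of one $\equiv_k$-class.

\begin{proposition}
The FO-pointlike sets for $h$ are exactly the subsets of members of $\Sat$. In particular, they are computable.
\end{proposition}

\begin{proof}
Subsets of members of $\Sat$ are pointlike by Lemma~\ref{lem:witness}. Conversely, for $k$ large, $\theta$ is constant on each $\equiv_k$-class, and its value there contains the image of the class under $h$.
\end{proof}

In the \emph{FO-covering problem}, the input consists of regular languages $L,K_1,\dots,K_n$. The question is whether there are FO-definable languages $C_i$, each disjoint from $K_i$, whose union contains $L$.

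\begin{proposition}
The FO-covering problem over countable ordinal words is decidable.
\end{proposition}

\begin{proof}
Choose $h$ with $L=h^{-1}(F)$ and $K_i=h^{-1}(F_i)$ for all $i$. Suppose that a member of $\Sat$ meets all of $F,F_1,\dots,F_n$. By Lemma~\ref{lem:witness}, for every $k$ some $\equiv_k$-class meets $L$ and every $K_i$. If languages $C_i$ of quantifier depth at most $k$ cover $L$, then one of them contains this class, and so meets $K_i$. Thus there is no solution. If no member of $\Sat$ meets all these sets, then the languages $C_i=\{u:\theta(u)\cap F_i=\varnothing\}$ are a solution.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

Lemma~\ref{lem:key} needs only one property of the saturation, namely that the large powers of each element have a common upper bound. It therefore also gives the hard direction of Bedon's theorem~\cite{Bed01}. A finite aperiodic ordinal monoid, ordered by equality, has bounded powers with $\hat s=s^N$, and an FO-approximant is then $\pi$ itself.

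The order on positions is assumed to be well founded both in the cutting lemma and in the claim of the second case. The argument therefore does not apply as it stands to scattered or arbitrary countable orders, where separation was raised as a question in~\cite{CGM}.

\end{document}
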